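\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\CO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
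\newtheorem{construction}[theorem]{Construction}
\newtheorem{ex}[theorem]{Example}

\title{Globally Generated Tilting Bundles on Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a smooth toric threefold, projective over the affine line, on which no globally generated tilting bundle has the structure sheaf as a direct summand. There is no restriction on the rank, and global generation may be weakened to nefness. We also show that such a bundle exists on every smooth semiprojective toric variety of dimension at most two. It follows that Van den Bergh's existence theorem for morphisms with one-dimensional fibers, in its globally generated form, does not extend to toric morphisms with two-dimensional fibers, even birational ones. Whether every smooth toric variety of this kind has some tilting bundle remains open.
\end{abstract}
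\maketitle

\section{Introduction}
In \cite{king}, King conjectured that every smooth complete toric variety has a tilting bundle which is a sum of line bundles. This was disproved by Hille and Perling \cite{hp06}, and for Fano varieties by Efimov \cite{efimov}. These counterexamples say nothing about summands of higher rank. In this article we allow arbitrary rank, and keep instead a positivity property which is shared by many of the known tilting bundles.

We work over an algebraically closed field $K$ of any characteristic. A variety is \emph{semiprojective} if it is projective over an affine variety. A vector bundle on it is \emph{nef} if its restriction to every complete curve is nef. Globally generated bundles are nef.

\begin{definition}
Let $X$ be a smooth semiprojective variety and $\T$ a vector bundle on $X$.
\begin{enumerate}
\item $\T$ is \emph{pretilting} if $\Ext^i(\T,\T)=0$ for all $i>0$. It is \emph{tilting} if in addition $\RHom(\T,-)$ kills no non-zero object of the derived category of quasicoherent sheaves.
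\item $\T$ is \emph{pointed} if $\CO_X$ is a direct summand of $\T$.
\end{enumerate}
\end{definition}

Any tilting bundle becomes globally generated after a twist, so global generation is a real condition only for pointed bundles. Pointed globally generated tilting bundles are the ones which turn the points of $X$ into cyclic modules with a prescribed generator. They underlie the descriptions of varieties as quiver moduli in \cite{karmazyn,cik}. Examples are Beilinson's bundle on $\PP^n$ and the tautological bundle on the $G$-Hilbert scheme for a finite group $G\subset \mathrm{SL}_3(\mathbb C)$ \cite{bkr}. Van den Bergh \cite{vdb} proved that one exists whenever $\CO_X$ has no higher cohomology and $X$ is projective over an affine variety with fibers of dimension at most one. Our main result determines when the corresponding form of King's conjecture holds.

\begin{theorem}\label{thm:main}
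Let $n\geq 1$. Every smooth semiprojective toric variety of dimension $n$ has a pointed globally generated tilting bundle if and only if $n\leq 2$.
\end{theorem}

The negative half follows from a stronger statement, in which generation of the derived category plays almost no role.

\begin{theorem}\label{thm:threefold}
There is a smooth toric threefold $X$ with a projective toric morphism $f:X\to\A^1$ such that every pointed nef pretilting bundle on $X$ is trivial on the surface $f^{-1}(1)$. In particular, $X$ has no pointed nef tilting bundle.
\end{theorem}

\noindent Toda and Uehara \cite{tu} constructed tilting bundles for morphisms with fibers of dimension at most two, assuming that some ample globally generated line bundle $L$ satisfies $R^2f_*L^{-1}=0$. Our example shows that no construction of pointed nef tilting bundles can work for all such morphisms, even toric ones. A birational example in dimension four is given in Theorem \ref{thm:variants}.

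The proof has two parts. In Section \ref{sec:inequality} we show that the first Chern class $B$ of a non-trivial pointed nef pretilting bundle on a rational surface $S$ satisfies
\[
(K_S\cdot B)^2\geq 4B^2+4 .
\]
If $K_S^2=3$, this excludes all classes close to the anticanonical ray. In Sections \ref{sec:construction} and \ref{sec:nef} we construct a degeneration of such a surface, with smooth total space, for which every nef class on the total space restricts to a class close to that ray. The mechanism is a cycle of convexity inequalities. It is adapted from the classical non-projective fan over a twisted prism, versions of which were used by Fujino and Payne \cite{fp} to remove all non-trivial nef line bundles. We perturb the cycle so that the fan stays projective. The two parts are combined in Section \ref{sec:nonexistence}, and surfaces are treated in Section \ref{sec:surfaces}.

These results fall short of deciding the existence of tilting bundles with no positivity condition. Smooth projective toric varieties have full exceptional collections \cite{kawamata}, and rational surfaces have tilting bundles \cite{hp14}. Bakhtary \cite{bakhtary} has recently shown that a blowup has a tilting bundle if the ambient variety and the smooth center do, and he makes a conjecture which would give one on every smooth complex projective toric threefold. Our theorems do not contradict that conjecture. For projective varieties we obtain non-existence only under an additional vanishing hypothesis, see Theorem \ref{thm:variants}.

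\section{Preliminaries}

\subsection{Toric Varieties}\label{sec:toric}
Our reference for toric geometry is \cite{cls}. Let $\Sigma$ be a smooth fan whose support is convex and full-dimensional. Every line bundle on the associated toric variety comes from an invariant divisor $\sum a_vD_v$, where $v$ runs over the primitive generators of the rays. We encode this divisor by the function $g$ on the support of $\Sigma$ which is linear on each cone and satisfies $g(v)=a_v$. The line bundle is nef if and only if
\begin{equation}\label{eq:convex}
g(w+w')\leq g(w)+g(w')
\end{equation}
for all $w,w'$ in the support \cite[Theorems 6.1.7 and 6.3.12]{cls}. Adding a real linear function to $g$ does not change the numerical class.

The outer normal fan of a full-dimensional rational polyhedron with a vertex defines a semiprojective toric variety \cite[Section 7.1]{cls}. We will resolve its singularities by means of the following fact.

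\begin{prop}[{\cite[Theorem 11.1.9]{cls}}]\label{prop:resolution}
Every fan $\Sigma_0$ has a smooth refinement which contains every smooth cone of $\Sigma_0$ and induces a projective morphism of toric varieties.
\end{prop}

\subsection{Restriction to Fibers}
In relative dimension two, being pretilting passes to fibers without any flatness assumption.

\begin{lemma}\label{lemma:restrict}
Let $W\to Z$ be a projective morphism to an affine variety, with fibers of dimension at most two. Let $S$ be the scheme-theoretic fiber over a closed point. If $\T$ is a pretilting bundle on $W$, then $\Ext_S^i(\T|_S,\T|_S)=0$ for $i>0$.
\end{lemma}
\begin{proof}
Set $\E=\T^\vee\otimes\T$. Coherent sheaves on $W$ have no cohomology in degrees above two, so $H^2(W,-)$ is right exact. The ideal sheaf $\mathcal I$ of $S$ is a quotient of a trivial bundle. Hence both $\E|_S$ and $\E\otimes\mathcal I$ are quotients of sums of copies of $\E$, and their second cohomology vanishes. The exact sequence
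\[
H^1(W,\E)\to H^1(S,\E|_S)\to H^2(W,\E\otimes \mathcal I)
\]
now gives $H^1(S,\E|_S)=0$.
\end{proof}

\section{An Inequality on Surfaces}\label{sec:inequality}
The following computation with the Euler form is in the spirit of the numerical restrictions on exceptional bundles found by Dr\'ezet and Le Potier \cite{dlp}. Here nefness takes the place of stability.

\begin{prop}\label{prop:inequality}
Let $S$ be a smooth projective rational surface and $\T$ a pointed nef pretilting bundle on $S$. Set $B=c_1(\T)$. If $\T$ is not trivial, then
\[
(K_S\cdot B)^2\geq 4B^2+4.
\]
\end{prop}
\begin{proof}
Every non-zero map $\phi:\T\to\CO_S$ is surjective. Indeed, suppose that $\phi$ vanishes at $x$, and choose an irreducible curve through $x$ on which $\phi$ is not identically zero. On its normalization, the image of $\phi$ is a quotient line bundle of negative degree, contradicting nefness.

Let $a=h^0(\T^\vee)$. By the previous paragraph, the natural map $\T\to\CO_S^{\,a}$ is surjective. We obtain an exact sequence of vector bundles
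\begin{equation}\label{eq:kernel}
0\to \V\to\T\to\CO_S^{\,a}\to 0,
\end{equation}
where $c_1(\V)=B$, and $\V$ has rank $r\geq 1$ since $\T$ is not trivial.

As $\T$ is pointed and pretilting, the bundles $\CO_S$, $\T$ and $\T^\vee$ have no higher cohomology. In the dual of \eqref{eq:kernel}, the map $\CO_S^{\,a}\to\T^\vee$ is bijective on global sections. Therefore
\begin{equation}\label{eq:acyclic}
H^i(S,\V^\vee)=0\qquad\text{for all } i.
\end{equation}
Applying $\Hom(\V,-)$ to \eqref{eq:kernel} thus gives $\Ext^1(\V,\V)\cong\Ext^1(\V,\T)$. Applying $\Hom(-,\T)$ gives an exact sequence
\[
\Ext^1(\T,\T)\to\Ext^1(\V,\T)\to H^2(S,\T)^{a}
\]
whose outer terms vanish. Hence $\Ext^1(\V,\V)=0$, and so $\chi(\V,\V)\geq 1$.

By Riemann--Roch and \eqref{eq:acyclic},
\begin{align*}
0=\chi(\V^\vee)&=r+\tfrac12 K_S\cdot B+\ch_2(\V),\\
1\leq\chi(\V,\V)&=r^2+2r\ch_2(\V)-B^2.
\end{align*}
Eliminating $\ch_2(\V)$ yields
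\[
r^2+(K_S\cdot B)\,r+B^2+1\leq 0.
\]
The discriminant of this quadratic polynomial in $r$ is therefore non-negative, which is the claim.
\end{proof}

\begin{ex}
Equality holds for $\CO\oplus\CO(1,0)$ on $\PP^1\times\PP^1$. On a del Pezzo surface, the proposition allows $B$ to be a positive multiple of $-K_S$ only if $K_S^2\geq 5$.
\end{ex}

\section{Construction of the Threefold}\label{sec:construction}

\subsection{The General Fiber}
Let $\rho(x,y)=(-x-y,x)$, an automorphism of $\ZZ^2$ of order three. We define vectors $u_i$, indexed by $i\in\ZZ/9\ZZ$, by
\[
u_0=(-1,-1),\qquad u_1=(0,-1),\qquad u_2=(1,-1),\qquad u_{i+3}=\rho(u_i).
\]
These are the lattice points on the boundary of the triangle with vertices $u_0$, $u_3=(2,-1)$ and $u_6=(-1,2)$, listed in cyclic order. We call $0,3,6$ the \emph{corner} indices. The triangle is the set where the $\rho$-invariant function
\[
\psi(x,y)=\max\{-x,\,-y,\,x+y\}
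\]
is at most one.

Let $S$ be the smooth projective toric surface whose rays are spanned by the $u_i$, and let $D_i$ be its invariant curves. We have $u_{i-1}+u_{i+1}=u_i$ if $i$ is a corner, and $u_{i-1}+u_{i+1}=2u_i$ otherwise. Thus $D_i^2=K_S\cdot D_i=-1$ at the corners, while the remaining six curves form three disjoint chains of two $(-2)$-curves. Since $-K_S=\sum D_i$, we get $K_S^2=3$.

\subsection{The Degeneration}
We identify $\RR^2$ with $\RR^2\times\{0\}\subset\RR^3$.

\begin{construction}\label{con:cones}
Fix an odd integer $\lambda\geq 103$. Set
\[
e_0=(4,0),\qquad e_1=(0,-1),\qquad e_2=(0,0),\qquad e_{i+3}=\rho(e_i),
\]
and define
\[
p_i=\lambda u_i+e_i\in\ZZ^2,\qquad n_i=(p_i,1)\in\ZZ^3.
\]
We consider the cones
\[
\sigma_i=\cone(u_i,u_{i+1},n_i)\quad (i\in\ZZ/9\ZZ),\qquad
\tau_i=\cone(n_i,n_{i+3})\quad (i=0,3,6).
\]
\end{construction}

All twelve cones are smooth. For $\sigma_i$ this holds because $u_i,u_{i+1}$ is a basis of $\ZZ^2$. For $\tau_i$ it holds because $p_3-p_0=(3\lambda-8,4)$ is primitive, $\lambda$ being odd.

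\begin{prop}\label{prop:fan}
There is a smooth fan $\Sigma$ with support $\RR^2\times\RR_{\geq0}$ which contains all the cones $\sigma_i$ and $\tau_i$, and whose toric variety is projective over $\A^1$ via the last coordinate.
\end{prop}
\begin{proof}
Set $(h_i,c_i)=(\lambda,0)$ if $i$ is a corner, and $(h_i,c_i)=(\lambda-2,1)$ otherwise. Consider the polyhedron
\[
\Delta=\{m\in\RR^3\mid \langle m,u_i\rangle\leq h_i\ \text{ and }\ \langle m,n_i\rangle\leq c_i\ \text{ for all } i\}.
\]
Its outer normal fan $\Sigma_0$ has support $\RR^2\times\RR_{\geq 0}$ and defines a toric variety projective over $\A^1$. By Proposition \ref{prop:resolution}, it suffices to show that $\Sigma_0$ contains the cones $\sigma_i$ and $\tau_i$.

The origin lies in $\Delta$, and the inequalities which are equalities there are exactly those for $n_0$, $n_3$ and $n_6$. These vectors are linearly independent. Hence $\cone(n_0,n_3,n_6)$ belongs to $\Sigma_0$, and so do its faces $\tau_i$.

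For the cones $\sigma_i$ we may assume by symmetry that $i\in\{0,1,2\}$. The divisor $\sum h_jD_j$ on $S$ has degree $\lambda-4$ on the corner curves and degree $2$ on the others, so it is ample. The vectors
\[
m_0=(-2,\,2-\lambda),\qquad m_1=(0,\,2-\lambda),\qquad m_2=(2,\,4-\lambda)
\]
satisfy $\langle m_i,u_j\rangle=h_j$ for $j=i,i+1$. By ampleness, $\langle m_i,u_j\rangle<h_j$ for all other $j$.

Next we compute $\langle m_i,p_j\rangle$. We have
\[
p_0=(4-\lambda,-\lambda),\quad p_1=(0,-\lambda-1),\quad p_2=(\lambda,-\lambda),\quad p_3=(2\lambda-4,4-\lambda),
\]
and the values of $\lambda^2-\langle m_i,p_j\rangle$ are as follows.
\begin{center}
\begin{tabular}{ccccc}
\toprule
 & $p_0$ & $p_1$ & $p_2$ & $p_3$\\
\midrule
$m_0$ & $8$ & $\lambda+2$ & $4\lambda$ & $10\lambda-16$\\
$m_1$ & $2\lambda$ & $\lambda+2$ & $2\lambda$ & $6\lambda-8$\\
$m_2$ & $6\lambda-8$ & $3\lambda+4$ & $2\lambda$ & $4\lambda-8$\\
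\bottomrule
\end{tabular}
\end{center}
The remaining points $p_4,\ldots,p_8$ are
\[
(\lambda+1,0),\quad (0,\lambda),\quad (-\lambda,2\lambda-4),\quad(-\lambda-1,\lambda+1),\quad(-\lambda,0),
\]
and each of them pairs with $m_i$ to at most $2\lambda+2$. We conclude that
\[
\langle m_i,p_i\rangle-\langle m_i,p_j\rangle\geq\lambda-6>1\qquad\text{for all } j\neq i.
\]
Since $|c_i-c_j|\leq 1$, the point $(m_i,\,c_i-\langle m_i,p_i\rangle)$ lies in $\Delta$, with equality exactly for $u_i$, $u_{i+1}$ and $n_i$. Thus $\sigma_i\in\Sigma_0$.
\end{proof}

From now on, $X$ denotes the toric threefold of any fan $\Sigma$ as in Proposition \ref{prop:fan}, and $f:X\to\A^1$ the projection. The cones of $\Sigma$ lying in $\RR^2$ form the fan of $S$. Hence $f$ is a trivial family with fiber $S$ away from the origin, and we identify $S$ with $f^{-1}(1)$.

\section{Restrictions of Nef Classes}\label{sec:nef}
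We now show that the cones of Construction \ref{con:cones} force the opposite of the inequality in Proposition \ref{prop:inequality}. The other cones of $\Sigma$ play no role.

\begin{prop}\label{prop:nef}
Let $L$ be a nef line bundle on $X$ and $B=c_1(L|_S)$. Then
\[
(K_S\cdot B)^2\leq 4B^2.
\]
\end{prop}
\begin{proof}
Represent $L$ by a function $g$ as in Section \ref{sec:toric}. Since $u_0+u_3+u_6=0$, we may add a linear function to arrange that $g$ takes the same value $t$ at $u_0$, $u_3$ and $u_6$. By \eqref{eq:convex} we have $t\geq0$ and
\begin{equation}\label{eq:gauge}
g(w)\leq t\,\psi(w)\qquad\text{for all } w\in\RR^2.
\end{equation}
In particular, the numbers $\delta_i=t-g(u_i)$ are non-negative. They vanish at the corners, and numerically
\begin{equation}\label{eq:class}
B=\sum_i g(u_i)D_i=-tK_S-\sum_i\delta_iD_i.
\end{equation}
We claim that $\delta_j\leq t/3$ for every $j$.

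Set $\alpha_i=g(n_i)-\lambda g(u_i)$. We have the identity
\[
n_i+\lambda u_{i+1}=n_{i+1}+\lambda u_i+(e_i-e_{i+1}).
\]
We evaluate $g$ on the left using linearity on $\sigma_i$, and estimate it on the right using \eqref{eq:convex} and \eqref{eq:gauge}. This gives
\[
\alpha_i\leq\alpha_{i+1}+t\,\psi(e_i-e_{i+1}).
\]
For $i=0,1,2$ the vectors $e_i-e_{i+1}$ are $(4,1)$, $(0,-1)$ and $(4,-4)$, on which $\psi$ takes the values $5$, $1$ and $4$. By symmetry, the sum over all nine indices is $30$. Following the cycle from $j$ to $i$, we obtain
\begin{equation}\label{eq:cycle}
\alpha_j\leq\alpha_i+30t\qquad\text{for all } i,j.
\end{equation}

Now let $j\in\{1,2\}$ and $s=j/3$, so that $u_j=(1-s)u_0+su_3$. Then
\[
(1-s)n_0+sn_3=n_j+e,\qquad\text{where } e=(1-s)e_0+se_3-e_j.
\]
The vector $e$ equals $(\frac43,\frac73)$ for $j=1$ and $(-\frac43,\frac83)$ for $j=2$, so $\psi(e)\leq4$. Since $g$ is linear on $\tau_0$, evaluating $g$ as before gives
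\[
(1-s)\alpha_0+s\alpha_3+\lambda t\leq\alpha_j+\lambda g(u_j)+4t.
\]
Together with \eqref{eq:cycle}, this shows that $\lambda\delta_j\leq 34t$. As $\lambda\geq103$, we get $\delta_j\leq t/3$. The same argument with $\tau_3$ and $\tau_6$ covers the other two sides of the triangle, proving the claim.

The curves $D_i$ with $\delta_i\neq0$ are $(-2)$-curves, hence orthogonal to $K_S$. From \eqref{eq:class} we obtain $K_S\cdot B=-3t$ and
\[
B^2=3t^2-2\sum_{i=0,3,6}\left(\delta_{i+1}^2-\delta_{i+1}\delta_{i+2}+\delta_{i+2}^2\right).
\]
For $a,b\geq0$ one has $a^2-ab+b^2\leq\max\{a,b\}^2$. Each of the three summands is therefore at most $t^2/9$, and
\[
4B^2\geq 12t^2-\tfrac{8}{3}t^2\geq 9t^2=(K_S\cdot B)^2.\qedhere
\]
\end{proof}

\begin{rem}
If all the $e_i$ were zero, the same estimates would force $\delta_i=0$, and no line bundle on $X$ could be ample. The perturbation by the $e_i$ is what makes Proposition \ref{prop:fan} possible. The parameter $\lambda$ keeps its effect on the nef cone small.
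\end{rem}

\section{Non-existence Results}\label{sec:nonexistence}
We first combine the two inequalities.

\begin{lemma}\label{lemma:combine}
Let $W$ be a smooth semiprojective variety containing $X$ as a locally closed subvariety, and let $\T$ be a pointed nef bundle on $W$. If $\T|_S$ is pretilting, then $\T|_S$ is trivial and $\T$ is not tilting.
\end{lemma}
\begin{proof}
The line bundle $\det\T|_X$ is nef. By Proposition \ref{prop:nef}, the class $B=c_1(\T|_S)$ satisfies $(K_S\cdot B)^2\leq4B^2$. By Proposition \ref{prop:inequality}, $\T|_S$ must be trivial.

The line bundle $\CO_S(-D_0)$ has no cohomology, since $S$ is rational and $D_0\cong\PP^1$. Viewing it as a sheaf on $W$, we obtain
\[
\RHom_W(\T,\CO_S(-D_0))=\RHom_S(\T|_S,\CO_S(-D_0))=0.
\]
Hence $\T$ is not tilting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
The fibers of $f$ have dimension two. If $\T$ is a pointed nef pretilting bundle on $X$, then $\T|_S$ is pretilting by Lemma \ref{lemma:restrict}. Now apply Lemma \ref{lemma:combine} with $W=X$.
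\end{proof}

The same argument gives examples of several other kinds.

\begin{theorem}\label{thm:variants}\leavevmode
\begin{enumerate}
\item For every $m\geq0$, the variety $X\times\A^m$ has no pointed nef tilting bundle.
\item There is a projective toric resolution $W\to Z$ of an affine toric fourfold, with fibers of dimension at most two, such that $W$ has no pointed nef tilting bundle.
\item There is a smooth projective toric threefold $Y$ with a toric morphism to $\PP^1$, with general fiber $S$, such that $Y$ has no pointed nef tilting bundle $\T$ satisfying $\Ext^i(\T,\T(S))=0$ for all $i>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, $S$ is a fiber of $X\times\A^m\to\A^{1+m}$, so Lemmas \ref{lemma:restrict} and \ref{lemma:combine} apply.

For the second, choose an ample globally generated line bundle $L$ on $X$. Let $W$ be the total space of $L^{-1}$, and set $Z=\Spec\bigoplus_{j\geq0}H^0(X,L^j)$. The natural toric morphism $W\to Z$ is projective and birational. It contracts the fibers of $f$ in the zero section and is an isomorphism away from the zero section. Since $L$ is globally generated, so is the ideal sheaf of the zero section. Hence $S$ is a scheme-theoretic fiber of $W\to Z$, and the same two lemmas apply.

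For the third, add to the polyhedron $\Delta$ the inequality $\langle m,(0,0,-1)\rangle\leq C$ with $C\gg0$. The normal fan of the resulting polytope consists of $\Sigma_0$ together with the cones $\cone(u_i,u_{i+1},(0,0,-1))$ and their faces. Proposition \ref{prop:resolution} gives a smooth projective toric threefold $Y\to\PP^1$, whose restriction over $\A^1$ is a threefold $X$ as in Proposition \ref{prop:fan}. Let $\T$ be pretilting on $Y$ and satisfy the additional vanishing, and set $\E=\T^\vee\otimes\T$. The normal bundle of $S$ is trivial, so there is an exact sequence
\[
0\to\E\to\E(S)\to\E|_S\to0.
\]
It shows that $\T|_S$ is pretilting, and Lemma \ref{lemma:combine} completes the proof.
\end{proof}

\section{Surfaces}\label{sec:surfaces}
It remains to prove the positive half of Theorem \ref{thm:main}. The bundle $\U$ in the next proof is an elementary modification of the kind used in \cite{bakhtary}; see also \cite{hp14}. What we need to add is that it is globally generated.

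\begin{prop}\label{prop:surfaces}
Every smooth projective rational surface has a pointed globally generated tilting bundle.
\end{prop}
\begin{proof}
On $\PP^2$ take $\CO\oplus\CO(1)\oplus\CO(2)$. On the Hirzebruch surface $\mathbb F_a$ take
\[
\CO\oplus\CO(F)\oplus\CO(H)\oplus\CO(H+F),
\]
where $F$ is a fiber and $H$ is a section with $H^2=a$ \cite{king}. It thus suffices to treat a blowup $\pi:Y'\to Y$ at a point $p$, where $Y$ has a pointed globally generated tilting bundle $\T$. Let $E$ be the exceptional curve.

Set $\F=\Hom(\T,\CO_p)\otimes_K\T$, and let $\G$ be the kernel of the evaluation map $\F\to\CO_p$. The map $\Hom(\T,\F)\to\Hom(\T,\CO_p)$ is surjective, so $\Ext^i(\T,\G)=0$ for $i>0$. Define a vector bundle $\U$ on $Y'$ by
\[
0\to\U\to\pi^*\F\to\CO_E\to0.
\]
Then $R\pi_*\U=\G$, and $\pi^*\G\to\U$ is surjective.

Recall that $\CO_E$ is exceptional, has no maps in any degree to pullbacks, and generates the derived category together with them \cite{orlov}. For $i>0$ we therefore have
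\[
\Ext^i(\pi^*\T,\U)=\Ext^i(\T,\G)=0,\qquad \Ext^i(\U,\pi^*\T)=\Ext^i(\F,\T)=0.
\]
By the first of these, $\Ext^i(\U,\U)$ injects into $\Ext^{i+1}(\CO_E,\U)\cong\Ext^i(\CO_E,\CO_E)=0$. Thus $\pi^*\T\oplus\U$ is a pointed tilting bundle. It will be globally generated once we know that $\G$ is.

Suppose that $\G$ is not globally generated. Then there are a point $x$ and a surjection $\G\to\CO_x$ killing all global sections. Dividing $\F$ by its kernel, we get a surjection $q:\F\to\mathcal Q$ onto a sheaf fitting into
\[
0\to\CO_x\to\mathcal Q\to\CO_p\to0.
\]
Since $\T$ is globally generated, the map $\Hom(\T,\G)\to\Hom(\T,\CO_x)$ is zero. Hence the map of $\End(\T)$-modules $\Hom(\T,\F)\to\Hom(\T,\mathcal Q)$ factors through $\Hom(\T,\CO_p)$. The functor $\RHom(\T,-)$ is fully faithful, and it sends $\F$, $\CO_p$ and $\mathcal Q$ to modules. So $q$ itself factors through $\CO_p$. This is impossible, because $q$ is surjective and $\mathcal Q$ has length two.
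\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq3$, a counterexample is given by Theorem \ref{thm:variants}(1). Let $Y$ be a smooth semiprojective toric variety of dimension at most two. If $Y$ is a projective surface, we apply Proposition \ref{prop:surfaces}. Otherwise, the fibers of $Y\to\Spec H^0(Y,\CO_Y)$ have dimension at most one, and $\CO_Y$ has no higher cohomology by Demazure vanishing \cite[Theorem 9.2.3]{cls}. Under these two hypotheses, Van den Bergh constructs a globally generated bundle $\mathcal M$ such that $\CO_Y\oplus\mathcal M$ is tilting \cite[Section 3.2]{vdb}.
\end{proof}

\begin{rem}
By Proposition \ref{prop:surfaces}, the surface $S$ itself has pointed globally generated tilting bundles. The obstruction in Theorem \ref{thm:threefold} is therefore not visible on the general fiber alone. It arises because the determinant of such a bundle on $S$ never extends to a nef line bundle on $X$.
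\end{rem}

Nefness was used in both Proposition \ref{prop:inequality} and Proposition \ref{prop:nef}, and our arguments leave the following open.

\begin{question}
Does the threefold $X$ have any tilting bundle? Does Theorem \ref{thm:variants}(3) remain true without the hypothesis on $\T(S)$?
\end{question}

\end{document}
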